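# A short proof of the Cavalier–Reiß oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalier and Reiß proved an oracle inequality for penalised subset selection under Gaussian noise with unequal variances. We give a self-contained proof of under a page, with smaller constants. We maximise over all subsets before taking expectations, which reduces the interaction between signal and noise to the maximum of two numbers in each coordinate. We also give a short derivation of their two risk bounds for sparse signals.

## 1. The theorem

### Setting

We observe $X_i=f_i+\xi_i$ for $1\le i\le n$. Here $\xi_i=\sigma_iz_i$, the $\sigma_i>0$ are known, and the $z_i$ are independent standard Gaussians. Put

$$\|\Sigma\|=\max_i\sigma_i^2,\qquad \ell=\log_+(n\|\Sigma\|),\qquad p_k=2\log\frac{en}{k}+\frac{2\ell}{k},$$

so that $p_1\ge\dots\ge p_n\ge2$.

The penalty of a set $S\subseteq\{1,\dots,n\}$ is obtained by multiplying the $k$-th largest variance in $S$ by $p_k$ and summing over $k$. Equivalently, by the rearrangement inequality,

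$$\operatorname{Pen}(S)=\max\Big\{\sum_{i\in S}\sigma_i^2p_{\rho(i)}\ :\ \rho:S\to\{1,\dots,n\}\text{ injective}\Big\}.\tag{1}$$

The estimator $(X_i\mathbf 1_{i\in S})_i$ has squared loss $L(S)$ and penalised empirical criterion $Q(S)$, where

$$L(S)=\sum_{i\notin S}f_i^2+\sum_{i\in S}\xi_i^2,\qquad 
Q(S)=\sum_{i\notin S}f_i^2-\sum_{i\in S}(X_i^2-f_i^2)+2\operatorname{Pen}(S).$$

Let $\mathcal H$ be any nonempty family of measurable rules $X\mapsto h(X)\subseteq\{1,\dots,n\}$. The selected set $S^\star$ is a measurable minimiser of $Q$ among the sets $h(X)$, $h\in\mathcal H$. It can be computed without knowing $f$, since $Q(S)=\|f\|^2-\sum_{i\in S}X_i^2+2\operatorname{Pen}(S)$. Finally, put

$$M=\sum_i\min(f_i^2,\sigma_i^2),\qquad m=\min(1/n,\|\Sigma\|)=\|\Sigma\|e^{-\ell}.$$

### Previous results

The main theorem of Cavalier and Reiß [4, Theorem 2.2] states that, for $0<\delta<1$,

$$\mathbf E\,L(S^\star)\le(1+\delta)\,\mathbf E\inf_{h\in\mathcal H}Q(h(X))+\frac2\delta M+4\sqrt2\,m.\tag{CR}$$

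Their proof uses the risk hull method of Cavalier and Golubev [3]. I know of no other proof.

The general theory of penalised Gaussian model selection is due to Birgé and Massart [2]. For equal variances, sharp adaptive risk bounds were obtained by Abramovich, Benjamini, Donoho and Johnstone [1], Golubev [5], and Wu and Zhou [6]. Those results do not treat the penalty (1). No result from any of these papers is used below.

### What is new

The main contribution is a short proof of the following inequality, which contains (CR).

**Theorem 1.** *For every $f\in\mathbb R^n$ and every $\varepsilon>0$,*

$$\mathbf E\max_{S\subseteq\{1,\dots,n\}}\big[(1-\varepsilon)L(S)-Q(S)\big]\le\frac{M}{2\varepsilon}+2m.\tag{2}$$

*Consequently, for every $\mathcal H$ and every $\delta>0$,*

$$\mathbf E\,L(S^\star)\le(1+\delta)\,\mathbf E\inf_{h\in\mathcal H}Q(h(X))+\frac{(1+\delta)^2}{2\delta}M+2(1+\delta)m.\tag{3}$$

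For $\delta\le1$ the last two terms of (3) are at most $2M/\delta+4m$. Thus (3) implies (CR) on its whole range.

Section 2 is the complete proof. Section 3 deduces the sparse risk bounds of [4], using a new argument for thresholding. Section 4 compares the proofs and says which ingredients come from [4].

## 2. Proof of Theorem 1

Let $w(a,b)=\max(2ab-\varepsilon b^2,\,-\varepsilon a^2)$. Let $Y_1\ge\dots\ge Y_n$ be the numbers $z_i^2$ in decreasing order. In (1), take $\rho(i)$ to be the position of $z_i^2$ in this list. Then, for every $S$,

$$\begin{aligned}
(1-\varepsilon)L(S)-Q(S)
&=\sum_{i\in S}(2f_i\xi_i-\varepsilon\xi_i^2)-\sum_{i\notin S}\varepsilon f_i^2
+2\Big(\sum_{i\in S}\sigma_i^2z_i^2-\operatorname{Pen}(S)\Big)\\
&\le\sum_{i=1}^n w(f_i,\xi_i)+2\|\Sigma\|\sum_{k=1}^n(Y_k-p_k)_+ .
\end{aligned}\tag{4}$$

The last line does not depend on $S$. We bound the means of its two sums.

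**First sum.** If $ab\le0$, both entries of the maximum defining $w$ are nonpositive. In all cases both are at most $a^2/\varepsilon$. Hence $w(a,b)\le\varepsilon^{-1}a^2\mathbf 1_{ab>0}$.

The definition also gives $w(a,b)=2ab+w(b,-a)$, so $w(f_i,\xi_i)$ and $w(\xi_i,-f_i)$ have the same mean. Apply the bound to each of them and use the symmetry of $\xi_i$:

$$\mathbf E\,w(f_i,\xi_i)\le\frac1\varepsilon\min\Big(\mathbf E\big[f_i^2\mathbf 1_{f_i\xi_i>0}\big],\ \mathbf E\big[\xi_i^2\mathbf 1_{f_i\xi_i<0}\big]\Big)\le\frac{\min(f_i^2,\sigma_i^2)}{2\varepsilon}.\tag{5}$$

**Second sum.** For $u\ge2$, the usual Gaussian tail bound gives $\mathbf P(z_1^2>u)\le\sqrt{2/(\pi u)}\,e^{-u/2}\le\pi^{-1/2}e^{-u/2}$. Also $\binom nk\le e^{-1}(en/k)^k$, because $\log k!\ge\int_1^k\log x\,dx$. So for $x\ge0$ a union bound gives

$$\mathbf P(Y_k>p_k+x)\le\binom nk\pi^{-k/2}e^{-k(p_k+x)/2}\le\pi^{-k/2}e^{-1-\ell-x/2}.$$

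Integrate over $x$ and sum the geometric series:

$$\sum_{k=1}^n\mathbf E(Y_k-p_k)_+\le\frac{2e^{-\ell}}{e(\sqrt\pi-1)}\le e^{-\ell}.\tag{6}$$

The last step uses $e(\sqrt\pi-1)>2.7\times0.75>2$.

Since $\|\Sigma\|e^{-\ell}=m$, inequalities (4)–(6) give (2). For (3), take $\varepsilon=\delta/(1+\delta)$, bound the maximum in (2) below by its value at $S^\star$, and multiply by $1+\delta$. ∎

## 3. The sparse risk bounds

Let $\gamma=\gamma_n\to0$ with $n\gamma\to\infty$. Suppose that the support $A$ of $f$ has at most $n\gamma$ elements. Put

$$v=\max_{i\in A}\sigma_i^2,\qquad D=\log(1/\gamma),\qquad B=n\gamma D+\ell\log(n\gamma),$$

with $v=0$ if $A$ is empty.

**Theorem 2.** *The following bounds hold, with $o(1)$ terms depending only on $n$ and $\gamma$.*

*(a) If $\mathcal H$ consists of all fixed subsets, then*

$$\mathbf E\,L(S^\star)\le(4+o(1))\,vB+4m.$$

*(b) If $\mathcal H$ consists of the threshold rules $S_t=\{i:|X_i|>\sigma_it\}$, $t>0$, then*

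$$\mathbf E\,L(S^\star)\le(4+o(1))\Big[vB+\|\Sigma\|\big(2n\gamma^2+\ell\log_+(n\gamma^2)\big)\Big]+4m.$$

Part (a) is the general bound of [4, Theorem 3.1], with $4m$ in place of $4\sqrt2\,m$. The general bound of [4, Theorem 3.2] assumes $vD\to\infty$ and reads

$$\mathbf E\,L(S^\star)\le(4+o(1))\Big[vB+\|\Sigma\|\big(8n\gamma^2\sqrt D+2\ell\log_+(n\gamma^2)\big)\Big].$$

It follows from (b), since under that assumption $m\le1/n=o(vB)$.

**Proof.** Take $n$ so large that $D\ge e$ and $s:=\lfloor n\gamma\rfloor\ge1$. Write $F(k)=p_1+\dots+p_k$, with $F(0)=0$. We have $k!\ge(k/e)^k$ and $\sum_{j\le k}1/j\le\log(ek)$. Hence

$$F(k)\le2x\log(e^2n/x)+2\ell\log(ex)\qquad(1\le k\le x\le n),\tag{7}$$

since this holds at $x=k$ and the right side increases in $x$. In particular, $2F(s)\le(4+o(1))B$.

Apply (3) with $\delta=D^{-1/2}$. As $M\le sv$, we get

$$\mathbf E\,L(S^\star)\le(1+D^{-1/2})\,\mathbf E\,Q(S^\star)+2sv\sqrt D+4m.\tag{8}$$

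Here $s\sqrt D=o(B)$, so it remains to bound $\mathbf E\,Q(S^\star)$.

*(a)* Compare with the set $A$:

$$\mathbf E\,Q(S^\star)\le\mathbf E\,Q(A)=2\operatorname{Pen}(A)-\sum_{i\in A}\sigma_i^2\le2vF(s).$$

*(b)* The inequality $Q(S^\star)\le Q(S_t)$ holds for all $t>0$ at once, so we may let $t$ depend on the unobserved noise. Take

$$r=\lfloor n\gamma^2/D\rfloor,\qquad t^2=Y_{r+1},\qquad U=(Y_{r+1}-2p_s)_+ .$$

Then $S_t$ contains at most $r$ indices outside $A$. With $k=|S_t\cap A|$, formula (1) gives $\operatorname{Pen}(S_t)\le vF(k)+\|\Sigma\|F(r)$.

There are at most $s-k$ indices in $A\setminus S_t$, and each satisfies $X_i^2\le vt^2\le v(2p_s+U)$. Since $F(k)+(s-k)p_s\le F(s)$,

$$\begin{aligned}
Q(S_t)&\le\sum_{i\in A}(f_i^2-X_i^2)+\sum_{i\in A\setminus S_t}X_i^2+2\operatorname{Pen}(S_t)\\
&\le\sum_{i\in A}(f_i^2-X_i^2)+2vF(s)+svU+2\|\Sigma\|F(r).
\end{aligned}\tag{9}$$

The first sum has nonpositive mean.

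To bound $\mathbf EU$, put $q=2\log(en/(r+1))$. The proof of (6) uses nothing about $\ell$ except $\ell\ge0$. Taking $\ell=0$ there gives $\mathbf E(Y_{r+1}-q)_+\le1$. Moreover, $q\le2+4D+2\log D$ and $2p_s\ge4+4D$. Therefore $\mathbf EU\le2\log D$, and so $s\,\mathbf EU=o(B)$.

Finally, either $r=0$ or (7) applies with $x=n\gamma^2/D$. In both cases

$$2F(r)\le(8+o(1))\,n\gamma^2+4\ell\log_+(n\gamma^2).$$

Take expectations in (9) and substitute into (8). ∎

### The simplified rate

Both theorems in [4] end by simplifying their bound to $(4+o(1))\,vn\gamma D$ under growth conditions.

Suppose that $\log_+\|\Sigma\|=O(\log n)$. Then $\ell=O(D+\log(n\gamma))$, so $B\sim n\gamma D$. The other condition in [4, Theorem 3.1] says exactly that $m=o(vn\gamma D)$, so the simplified rate follows from (a). The conditions in [4, Theorem 3.2] are

$$vD\to\infty,\qquad \|\Sigma\|=O(v/\gamma),\qquad\|\Sigma\|\,\ell\log_+(n\gamma^2)=o(vn\gamma D).$$

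They make the remaining terms of (b) negligible, which gives the same rate for thresholding.

The condition $\log_+\|\Sigma\|=O(\log n)$ is stated in [4, Theorem 3.1] but not repeated in Theorem 3.2. Some such condition is needed there too. To see this, take

$$\gamma=n^{-2/3},\qquad \sigma_i^2=\sigma^2=e^{n^2}/n,\qquad f=(n\sigma,0,\dots,0).$$

The three displayed conditions hold, and $\ell=n^2$. By Markov's inequality, $\|z\|^2<n^2$ with probability at least $1-1/n$. On that event, $\|X\|^2<4n^2\sigma^2\le2\operatorname{Pen}(S)$ for every nonempty $S$, so $S^\star=\varnothing$. The risk is therefore at least $(n^2-n)\sigma^2$, which is of larger order than $vn\gamma D$.

## 4. Comparison with the original proof

Numbering and comments refer to the arXiv version of [4]. Its minimax results for known sparsity are independent of (CR) and are not treated here.

**What is removed.** The original proof of (CR), including its Lemma 2.1, takes about thirty displayed formulas. It constructs a risk hull and applies it twice. It then estimates the correlation between the selector and the noise. For this it splits the coordinates according to whether $f_i^2>\sigma_i^2$, treats the two classes separately, and absorbs a multiple of the unknown risk into the left side.

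In (4) the selector is eliminated before any expectation is taken. The whole correlation analysis becomes the scalar estimate (5).

For thresholding, [4] compares with a fixed threshold. This requires a symmetrisation argument, truncated Gaussian moments, and Jensen's inequality for a random number of false selections. The choice $t^2=Y_{r+1}$ bounds that number deterministically, and (9) needs none of the three.

**What is kept.** Rearranging the penalty and applying a union bound to $Y_k$ are ideas from [4]. The identity $w(a,b)=2ab+w(b,-a)$ is a pointwise counterpart of their centring of the cross term.

A maximal inequality for the noise cannot be avoided, because (CR) contains one. Take $f=0$, let $\mathcal H$ consist of a single rule maximising $\sum_{i\in S}X_i^2-\operatorname{Pen}(S)$, and let $\delta\to0$. Then (CR) gives

$$\mathbf E\max_S\Big(\sum_{i\in S}\xi_i^2-\operatorname{Pen}(S)\Big)\le2\sqrt2\,m.$$

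**The constants.** The short proof also repairs two small slips.

1. The last step in [4] divides by $1-\delta/2$. This produces the coefficient $2/(\delta(1-\delta/2))$ for $M$, rather than the stated $2/\delta$. The sign indicator in (5) gains a factor $2$, which is enough to give the stated coefficient for all $\delta\le1$.

2. The proof of [4, Lemma 2.1] asserts that $2\sum_{j\le n}j^{-1}(2\log(en/j))^{-j/2}$ is largest at $n=1$, where it equals $\sqrt2$. At $n=2$ it is about $1.59$. The geometric series in (6) needs no maximisation over $n$, and it gives the constant $1$.
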